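\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Ray}{Ray}

\title[Boundary driven instability of the Couette flow]
{A direct proof of the boundary driven instability of the Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bian, Grenier, Masmoudi and Zhao showed that, between no-slip walls, smooth
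perturbations of the Couette flow of size $\nu^\beta$, $0<\beta<1/2$, can create
an unstable boundary layer and then a viscous sub-layer. Their proof assumes a
spectral claim, checked numerically, and invokes a general nonlinear instability
theorem. We give a self-contained and unconditional proof. The claim follows from
a long wave computation, and the rest is one elementary iteration, used twice.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This article is about the Navier-Stokes equations
\begin{equation}\label{NS}
\partial_t u^\nu+u^\nu\cdot\nabla u^\nu-\nu\Delta u^\nu+\nabla p^\nu=f^\nu,
\qquad \nabla\cdot u^\nu=0,
\end{equation}
in the strip $\Omega=\D\times(-1,1)$, where $\D$ is either $\R$ or
$\T=\R/2\pi\mathbb Z$, with the no-slip conditions
\begin{equation}\label{BC}
u^\nu(t,x,\pm1)=(\pm1,0).
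\end{equation}
We perturb the Couette flow $U_s=(y,0)$ by a smooth field of size $\nu^\beta$,
with $\beta>0$. Layers of width $\nu^{1/2}$ then form at the walls, and they carry
a vorticity of order $\nu^{\beta-1/2}$. The main theorem of Bian, Grenier,
Masmoudi and Zhao \cite[Theorem 1.2]{BGMZ} states that for $\beta<1/2$ the
vorticity can become much larger than this, because a thinner layer appears. It is
conditional on a claim about the Rayleigh operator
\[
\Ray_{k,V}=V-V''(\partial_Y^2-k^2)^{-1}\qquad\text{on }L^2(\R_+),
\]
where the inverse is taken with the Dirichlet condition at $Y=0$. We prove the
theorem without this assumption, in the following quantitative form. Put
\[
\gamma=\min\Bigl(\beta,\ \frac14-\frac\beta2\Bigr).
\]

\begin{theorem}\label{main}
Let $0<\beta<1/2$, $0<\kappa<\gamma$ and $s,N>0$. There is a divergence free field
$u_0\in C_c^\infty(\Omega)$ with $\|u_0\|_{H^s}\le1$ and, for every small $\nu$, a
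solution $u^\nu$ of \eqref{NS}, \eqref{BC} on an interval $[0,T^\nu]$, with
$T^\nu\to1$, such that
\begin{equation}\label{small}
u^\nu(0)=U_s+\nu^\beta u_0,\qquad \|f^\nu\|_{C^1([0,T^\nu],H^s)}\le\nu^N,
\end{equation}
and, for a constant $C>0$,
\begin{equation}\label{large}
\nu^{1/2-\beta}\,\|\nabla\times u^\nu(T^\nu)\|_{L^\infty}
\ge C^{-1}\nu^{\kappa-1/4+\beta/2}\longrightarrow+\infty .
\end{equation}
The same bound holds for $\nabla u^\nu(T^\nu)$. At time $T^\nu$ the solution has
the three scales
\[
y,\qquad Y=\frac{y+1}{\nu^{1/2}},\qquad Z=\frac{y+1}{\nu^{3/4-\beta/2}},
\]
in the following sense. For some $x^\nu$ and for $-1\le y\le0$,
\begin{equation}\label{scales}
u^\nu_1(T^\nu,x^\nu,y)=y+\nu^\beta\bigl[W_0(y)+W_1(Y)\bigr]
+\nu^{\beta+\kappa}\bigl[W_2(Y)-\Re e^{-\sqrt\lambda Z}+r^\nu(y)\bigr].
\end{equation}
Here $\lambda$ and the smooth functions $W_i$ do not depend on $\nu$,
$\Re\lambda>0$, $W_1$ and $W_2$ are nonzero and rapidly decaying, and
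$|r^\nu|+\nu^{3/4-\beta/2}|\partial_yr^\nu|\to0$ uniformly.
\end{theorem}

The solution is smooth for $t>0$, and
$u^\nu-U_s\in C([0,T^\nu],H^1)\cap L^2(0,T^\nu;H^2)$. The spectral information
comes from the next result. It also implies the claim of \cite{BGMZ}, as we check
at the end of Section \ref{sec:ray}.

\begin{theorem}\label{ray}
Let $V\not\equiv0$ be a real function, smooth on $[0,\infty)$, analytic on
$(0,\infty)$ and rapidly decaying with all its derivatives, with $V(0)=0$. Then,
for every small $k>0$, $\Ray_{k,V}$ has an eigenvalue $c$ with $\Im c>0$.
\end{theorem}

The physical mechanism is the one identified in \cite{BGMZ}. The perturbation
first follows the linearized Euler equations and starts to slip along the wall. The
slip produces a boundary layer, governed by the heat equation, whose Reynolds
number $\nu^{\beta-1/2}$ is large. A Rayleigh wave of wavelength $\nu^{1/2}$ grows
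in this layer. It slips in turn, and this produces the sub-layer.

In \cite{BGMZ} this is carried out in four stages: a Prandtl expansion for a
specially tuned initial vorticity, a numerical study of the resulting profile, the
construction of an approximate Orr-Sommerfeld mode, and an appeal to the nonlinear
instability theorem of Bian and Grenier \cite[Theorem 4.1]{BG}. A further
localization is used when $\D=\R$. Three observations shorten the argument.

\begin{enumerate}
\item At a point and time where the slip vanishes, the boundary layer profile is a
jet, and Theorem \ref{ray} applies whatever its shape. No computation of the profile
is needed.
\item The wave grows for $O(\log\nu^{-1})$ units of its own time, so we can afford
to lose an arbitrarily small power of $\nu$ in each estimate. It is then enough to
apply the spectral radius formula to the bounded operator $\Ray_{k,V}$, with $x$ as
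a parameter. We need no Orr-Sommerfeld mode and no information on the multiplicity
of the eigenvalue or its dependence on $x$ and $k$.
\item In the time $\log t$, and with the width $\sqrt{\nu t}$, the first layer is
built in the same way as the sub-layer. One lemma on the heat equation serves for
both, and no higher order compatibility condition is needed at $t=0$.
\end{enumerate}
The two strips are treated together, and only textbook results are used without
proof.

The exponent $1/2$ matches the stability theorem of Chen, Li, Wei and Zhang
\cite{CLWZ} in the periodic strip; see \cite{CLM} for the infinite strip. The method
of correcting an unstable wave to high order, alternately in the inviscid region and
at the wall, is due to Grenier \cite{G}, and was developed further in
\cite{GN,BG}. As in \cite{BG,BGMZ}, the final error is taken as the force. The long
wave instability of a jet near its extremal velocity goes back, at a formal level,
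to Drazin and Howard \cite{DH}, and Theorem \ref{ray} is a rigorous half-line
version of that classical asymptotics. Critical points of the profile also drive the
instabilities of the Prandtl equations found in \cite{CHT,GVD}. A different long
wave Rayleigh mode, with a speed close to that of the wall, is constructed in
\cite{LMWZ}.

\begin{remark}
The condition $\beta>0$ is not repeated in the statement of
\cite[Theorem 1.2]{BGMZ}, but it is assumed in the discussion there and in the
expansion on which the proof rests. We do not study large perturbations. For
$-1/4<\beta\le0$, the divergence in \eqref{large} still follows by applying Theorem
\ref{main} with a small positive exponent in place of $\beta$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the boundary layer}\label{sec:layer}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preliminaries}\label{sec:prelim}

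We move with the lower wall, replacing $(x,y,u)$ by $(x+t,y+1,u+e_1)$. Thus
$\Omega=\D\times(0,2)$, and still $U_s=(y,0)$. This changes the norm of the force in
\eqref{small} by at most one $x$ derivative, which is harmless since $s$ is
arbitrary. We take $s$ to be an integer and set
\[
a=\nu^\beta,\qquad\delta=\nu^{1/2},\qquad\eps=\delta/a,\qquad
\ell=\delta\sqrt\eps=\nu^{3/4-\beta/2}.
\]
Note that $a$, $\delta$ and $\sqrt\eps$ are all at most $\nu^\gamma$.

A divergence free field is \emph{tangent} if its second component vanishes on both
walls, and \emph{admissible} if both components do. We write $F\equiv G$ if $F-G$ is
a gradient. For a class $\mathcal C$ of fields, $F\equiv G+\mathcal C$ means that
$F\equiv G+R$ for some $R\in\mathcal C$.

Let $\nabla^\perp=(\partial_y,-\partial_x)$ and
$\rot F=\partial_yF_1-\partial_xF_2$, and let $\Delta_D$ be the Dirichlet Laplacian.
Let $\langle F_1\rangle$ be the mean of $F_1$ over $\Omega$ if $\D=\T$, and $0$ if
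$\D=\R$. A field with $\rot F=0$ and $\langle F_1\rangle=0$ is a gradient. Hence
\[
\mathbb PF=\nabla^\perp\Delta_D^{-1}\rot F+\langle F_1\rangle e_1
\]
is tangent and $\mathbb PF\equiv F$. By elliptic regularity, $\mathbb P$ is bounded
on every $H^j(\Omega)$.

\medskip\noindent\emph{Classes.}
Our functions depend on $\nu$ and on a time $\tau\le\tau_1$. We write
$X\lesssim X'$ if, \emph{for every} $\eta>0$, we have $X\le C_\eta\nu^{-\eta}X'$ with
$C_\eta$ independent of $\nu$ and $\tau$. The interior class $\cB_1$ consists of the
functions $f(\tau,x,y)$ with $\|\partial_\tau^if\|_{H^j(\Omega)}\lesssim1$ for all
$i,j$. A \emph{profile} is a function $f(\tau,x,Y)$ with
\[
\|(1+Y)^j\partial_\tau^if\|_{H^j(\D\times\R_+)}\lesssim1\qquad\text{for all }i,j.
\]
Let $h=h_0e^{\vartheta\tau}$ be a small width, with $\vartheta\ge0$. A \emph{lower
layer} of width $h$ is a function $f(\tau,x,y/h)$ that vanishes for $y\ge1$, where
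$f$ is a profile. An \emph{upper layer} is the image of a lower layer under
$y\mapsto2-y$. The class $\cB_h$ consists of the sums of a lower and an upper layer.
We use the same names for vector fields.

Fix a smooth function $\zeta$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$.
Multiplication by $\zeta(y)$ turns a profile into a lower layer, and changes it by
$h^j$ times a profile, for every $j$.

The operators $\partial_\tau$, $\partial_x$ and $h\partial_y$ preserve $\cB_h$, and
multiplication by $y$ sends lower layers to $h\cB_h$. By the Sobolev embedding,
elements of $\cB_h$ are $\lesssim1$ pointwise, and $\cB_H\cB_h\subset\cB_h$ for
$h\le H\le 1$. If $w$ is tangent and $f$ is a lower layer, then
\begin{equation}\label{hardy}
w_2\,\partial_yf=-\Bigl(\int_0^1\partial_xw_1(\tau,x,ry)\,dr\Bigr)\,y\partial_yf ,
\end{equation}
and similarly at the upper wall. So the normal derivative in a transport term costs
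no more than a tangential one.

\medskip\noindent\emph{Lifting.}
Let $b$ be a lower layer of width $h\ll H\le1$. The field
\[
E_Hb=\nabla^\perp\Bigl(\zeta(y/H)\int_0^yb\,dy'\Bigr)
\]
is divergence free, equals $(b,0)$ on the lower wall, and vanishes for $y\ge H$. The
function $q=-\int_y^\infty b\,dy'$ belongs to $h\cB_h$. Since
$\int_0^yb\,dy'=q-q|_{y=0}$ and $(0,b)=\nabla q-(\partial_xq,0)$, we get
\begin{equation}\label{lift}
E_Hb-(b,0)\in\frac hH(\cB_H+\cB_h),\qquad (0,b)\equiv\frac hH\cB_h .
\end{equation}
Of the $x$ derivative, we have only used that $H\partial_x$ preserves the classes.

\begin{lemma}\label{heat}
Let $\mu>0$ and $Y=y/h$. Assume that $e^{-\mu\tau}F$ is a profile and that
$e^{-\mu\tau}g$ is the trace of a profile at $Y=0$. Then the solution of
\[
\partial_\tau b-h^2\partial_y^2b=F,\qquad b|_{y=0}=g,
\]
starting from $0$ at $\tau=-\infty$, is $e^{\mu\tau}$ times a profile.
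\end{lemma}

\begin{proof}
Subtracting $ge^{-Y}$, we may assume that $g=0$, and $b$ is given by Duhamel's
formula. In the variables $(\tau,x,Y)$ the equation is
\begin{equation}\label{heatY}
\partial_\tau b-\vartheta Y\partial_Yb-\partial_Y^2b=F .
\end{equation}
Multiply it by $\rho^2b$, where $\rho=(R+Y)^j$. The drift contributes
$\frac\vartheta2\int(Y\rho^2)'|b|^2\ge0$, and $(\rho^2)''\le\mu\rho^2$ if $R$ is
large. Hence, in the norm of $L^2(\D\times\R_+)$,
\[
\frac12\frac d{d\tau}\|\rho b\|^2+\|\rho\,\partial_Yb\|^2
\le\frac\mu2\|\rho b\|^2+\|\rho F\|\,\|\rho b\| .
\]
Gronwall's lemma gives $\|\rho b\|\lesssim e^{\mu\tau}$. The same holds for all
$\tau$ and $x$ derivatives of $b$, since they commute with \eqref{heatY}. The
displayed inequality then bounds $\|\rho\,\partial_Yb\|$, and \eqref{heatY} bounds
the higher $Y$ derivatives by induction.
\end{proof}

\noindent\emph{Wall corrector.}
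Let $v$ be a tangent field and $F$ a vector valued lower layer of width $h$. Apply
Lemma \ref{heat} with the source $F_1$ and with $g=-v_1|_{y=0}$, and call $b$ the
solution multiplied by $\zeta(y)$. Then $v+E_Hb$ vanishes on the lower wall. By
\eqref{lift},
\begin{equation}\label{wall}
(\partial_\tau-h^2\partial_y^2)(b,0)\equiv F+\frac hH\,e^{\mu\tau}\cB_h ,
\end{equation}
where $e^{\mu\tau}$ is the common weight of $F$ and $g$.

\subsection{Onset of the boundary layer}

Let $\psi_0\in C_c^\infty(\Omega)$ be real and let $u_0=\nabla^\perp\psi_0$. The
linearized Euler equations
\begin{equation}\label{euler}
\partial_tv+y\partial_xv+v_2e_1\equiv G,\qquad v\text{ tangent},\qquad v(0)=u_0,
\end{equation}
are solved by $v=\nabla^\perp\Delta_D^{-1}\omega+e_1\int_0^t\langle G_1\rangle$, where
\[
\omega(t,x,y)=(\Delta\psi_0)(x-yt,y)+\int_0^t(\rot G)(t',x-y(t-t'),y)\,dt' .
\]
Let $v^0$ be the solution for $G=0$, and let $g(t,x)=v^0_1(t,x,0)$ be its slip. Note
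that $g(0,\cdot)=0$. The solution of $\partial_tB=\partial_Y^2B$ with $B|_{t=0}=0$ and
$B|_{Y=0}=-g$ is
\begin{equation}\label{B}
B(t,x,Y)=-\int_0^tg(t-r,x)\,\frac{Y\,e^{-Y^2/4r}}{2\sqrt\pi\,r^{3/2}}\,dr .
\end{equation}

\begin{proposition}\label{base}
There is an admissible field $\bar w$ on $0\le t\le2$, with $\bar w(0)=u_0$, such that
$\bar u=U_s+a\bar w$ solves \eqref{NS} with a force $\bar f$ which is $o(\nu^N)$ in
$C^1([0,2],H^s)$. For $1\le t\le2$, with $t$ as the time variable, we have
$\bar w\in\cB_1+\cB_\delta$ and, in the region $y\le1$,
\begin{equation}\label{baseexp}
\bar w-v^0-\zeta(y)B(t,x,y/\delta)\,e_1\in\nu^\gamma(\cB_1+\cB_\delta).
\end{equation}
\end{proposition}

\begin{proof}
Take $\tau=\log t$, $h=\sqrt{\nu t}$ and $\cR_1=\cB_1+\cB_h$. For $u=U_s+aw$, equation
\eqref{NS} reads $\cN_1(w)\equiv tf/a$, where
\[
\cN_1(w)=\cL_1w+at\,w\cdot\nabla w,\qquad
\cL_1w=\partial_\tau w+t(y\partial_xw+w_2e_1)-h^2\Delta w .
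\]
The operator $\cL_1$ preserves $\cR_1$. By \eqref{hardy}, $w\cdot\nabla w'\in\cR_1$ if
$w,w'\in\cR_1$ and $w$ is tangent. We first solve the linear problem approximately:
\begin{equation}\label{inv1}
\begin{gathered}
\text{for $\mu>0$ and $F\in t^\mu\cR_1$, there is an admissible $w\in t^\mu\cR_1$}\\
\text{such that }\ \cL_1w\equiv F+h\,t^\mu\cR_1 .
\end{gathered}
\end{equation}
Write $F=F^i+F^b$ with $F^i\in t^\mu\cB_1$ and $F^b\in t^\mu\cB_h$. Let $v$ solve
\eqref{euler} with $G=F^i/t$ and zero initial data. The explicit formula gives
$\|v\|_{H^j}\lesssim t^\mu$. The equation
$\partial_\tau v=\mathbb P(F^i-ty\partial_xv-tv_2e_1)$ bounds the $\tau$ derivatives,
so $v\in t^\mu\cB_1$. Moreover $\cL_1v\equiv F^i-h^2\Delta v$.

Add to $v$ the wall corrector $E_1b$ associated with the lower part of $F^b$. Since
$b$ is a lower layer, $y\partial_xb\in ht^\mu\cB_h$. So, by \eqref{lift},
\[
\cL_1E_1b-(\partial_\tau-h^2\partial_y^2)(b,0)\in ht^\mu\cR_1,
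\]
and \eqref{wall} applies. The upper wall is treated by means of the symmetry
$w\mapsto-w(t,2t-x,2-y)$, which exchanges the walls, commutes with $\cL_1$ and
preserves the classes. This proves \eqref{inv1}.

Now let $\varrho=\nu^\gamma\sqrt t$, so that $h\le\varrho$ and $at\le2\varrho$. Let
$w^1$ be the sum of $v^0$ and of its two wall correctors, with zero source. These
correctors lie in $t\cR_1$, because the slip of $v^0$ is smooth and vanishes at
$t=0$. Thus $w^1\in\cR_1$ is admissible and $\cN_1(w^1)\equiv\varrho\cR_1$.

Suppose that $w^j\in\cR_1$ is admissible and that
$\cN_1(w^j)\equiv F^j\in\varrho^j\cR_1$. Let $w'\in\varrho^j\cR_1$ be given by
\eqref{inv1} for $F=-F^j$, and put $w^{j+1}=w^j+w'$. Then
\begin{equation}\label{iter}
\cN_1(w^{j+1})\equiv(F^j+\cL_1w')+at\,(w^j\cdot\nabla w'+w'\cdot\nabla w^{j+1})
\equiv\varrho^{j+1}\cR_1 .
\end{equation}
We stop at a large $j$ and set $\bar w=w^j$ and $\bar f=aF^j/t$. For $i=0,1$,
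\[
\|\partial_t^i\bar f\|_{H^s}\lesssim t^{-1-i}h^{-s}\varrho^{\,j}\le C\nu^{N+1}t .
\]
This gives the bound on the force, up to $t=0$. Since $\bar w-v^0\in\sqrt t\,\cR_1$,
this difference is $O(t^{1/4})$ in $H^1$ and $O(t^{-1/4})$ in $H^2$ for fixed $\nu$.
So $\bar w(0)=u_0$ and $\bar w\in C([0,2],H^1)\cap L^2(0,2;H^2)$. Finally, the lower
corrector in $w^1$ is $E_1(\zeta B)$, and $h$ is comparable to $\delta$ for
$1\le t\le2$. This gives \eqref{baseexp}.
\end{proof}

\subsection{Study of the boundary layer}\label{sec:study}

At $t=1$ the horizontal velocity in the lower layer is, to leading order, $a$ times
\[
V(x,Y)=g(1,x)+B(1,x,Y).
\]

\begin{lemma}\label{jet}
One can choose $\psi_0$ so that $\|u_0\|_{H^s}\le1$ and $V(0,\cdot)$ satisfies the
assumptions of Theorem \ref{ray}.
\end{lemma}

\begin{proof}
We first find $\psi_0$ such that $g(1,0)=0$ while $g(\cdot,0)\not\equiv0$ on $[0,1]$.
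Suppose there is none. Then, for $t\in[0,1]$, the linear form $\psi_0\mapsto g(t,0)$
is a real multiple of $\psi_0\mapsto g(1,0)$. Translating $\psi_0$, we find
$g(t,x)=\alpha(t)g(1,x)$ for all $\psi_0$ and $x$, with $\alpha$ real. Take the Fourier
transform in $x$ at frequency $1$. By Green's formula,
\[
\hat g(t,1)=-\int_0^2\frac{\sinh(2-y)}{\sinh2}\,\widehat{\Delta\psi_0}(1,y)\,e^{-iyt}\,dy .
\]
If $\hat\psi_0(1,\cdot)\not\equiv0$, this is a nonzero entire function of $t$ whose
frequencies are all negative. It cannot be a constant multiple of a real function on
$[0,1]$, for it would then be so on $\R$, and its frequencies would be symmetric.
This is a contradiction.

Fix such a $\psi_0$, and scale it so that $\|u_0\|_{H^s}\le1$. Then
$V(0,Y)=B(1,0,Y)$ vanishes at $Y=0$. It is smooth and rapidly decaying with its
derivatives, by Lemma \ref{heat}, and analytic for $Y>0$, by \eqref{B}. Also by
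\eqref{B}, $B(1,0,Y)/Y$ is the Laplace transform at $Y^2$ of a nonzero function of
$1/4r$. So it does not vanish identically.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{ray} and of the claim}\label{sec:ray}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $V=V(Y)$ is as in Theorem \ref{ray}. We look for a decaying solution
$\psi\not\equiv0$ of
\begin{equation}\label{rayeq}
(V-c)(\psi''-k^2\psi)=V''\psi,\qquad\psi(0)=0,\qquad\Im c>0 .
\end{equation}
Then $\psi''-k^2\psi$ is the required eigenfunction. Changing $(V,c,\psi)$ into
$(-V,-\bar c,\bar\psi)$ if necessary, we may assume that $c_0=\max V>0$. By
analyticity the maximum is reached at finitely many points $Y_j>0$, near which
$c_0-V\sim a_j(Y-Y_j)^{2m_j}$ with $a_j>0$. Let $m=\max m_j$ and put
\[
k=\rho^{4m-1},\qquad c=c_0+\rho^{2m}z,\qquad q=(1-V/c)^2,
\]
where $\rho\to0^+$ and $z$ stays in a compact subset of the upper half plane.

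We have $|c-V|\ge C^{-1}(\rho^{2m}+c_0-V)$. Away from the points $Y_j$ this gives
$|q^{-1}-1|\le C|V|$. Near $Y_j$, in the variable $r=(Y-Y_j)/\rho$,
\[
\frac{k\,dY}{q}=\frac{c^2\,dr}{\bigl(z+\rho^{-2m}(c_0-V)\bigr)^2},
\]
and the density on the right is bounded by $C(1+r^{2m})^{-2}$. Hence
\begin{equation}\label{L1}
\int_0^\infty(1+Y)\bigl(k|q^{-1}-1|+|q-1|\bigr)\,dY\le C .
\end{equation}
By dominated convergence,
\begin{equation}\label{limit}
k\int_0^\infty(q^{-1}-1)\,dY\longrightarrow
c_0^2\sum_{m_j=m}\int_\R\frac{dr}{(z+a_jr^{2m})^2}=C_0\,z^{-2+1/(2m)},
\end{equation}
with $C_0>0$. The last equality follows by scaling for $z>0$, and then by analytic
continuation.

With $\psi=(V-c)\varphi$, the differential equation in \eqref{rayeq} becomes
$(q\varphi')'=k^2q\varphi$. Write $\varphi=e^{-kY}f_1$ and
$q\varphi'=-ke^{-kY}f_2$. The equation holds if $f=(f_1,f_2)$ solves
\[
f(Y)=\begin{pmatrix}1\\1\end{pmatrix}
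+k\int_Y^\infty e^{-k(Y'-Y)D}
\begin{pmatrix}(q^{-1}-1)f_2\\(q-1)f_1\end{pmatrix}(Y')\,dY',
\qquad D=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
The matrix $D$ is symmetric with eigenvalues $0$ and $2$. So
$\|e^{-krD}\|\le1$ and $\|e^{-krD}-I\|\le2kr$ for $r\ge0$. By \eqref{L1}, this Volterra
equation has a solution which is uniformly bounded and holomorphic in $z$. By
\eqref{L1} again, replacing the exponential by $I$ makes an error $O(k)$. The second
component then gives $f_2=1+O(k)$, and the first gives, with \eqref{limit},
\[
f_1(0)\longrightarrow1+C_0\,z^{-2+1/(2m)} .
\]
The convergence is locally uniform in $z$, by Montel's theorem. The limit has a zero
on the ray $\arg z=\pi/(2-\frac1{2m})$, which lies in the upper half plane. By
Hurwitz's theorem, for every small $\rho$, $f_1(0)$ vanishes at some nearby $z$. Then
$\psi=(V-c)e^{-kY}f_1$ solves \eqref{rayeq}, and it is nonzero because $f_1\to1$ at
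infinity. This proves Theorem \ref{ray}. \qed

\medskip

The claim of \cite{BGMZ} concerns the solution $w(t,Y)$ of the heat equation on $\R_+$
with zero initial data and boundary value
\[
\phi(t)=-\cos t+\frac{\sinh\frac32\,\cos\frac t2+\sinh\frac12\,\cos\frac{3t}2}
{\sinh\frac12+\sinh\frac32}.
\]
It asserts that $\Ray_{k,V}$ has a non-real eigenvalue for $V=\phi(t_0)+w(t_0,\cdot)$
and some $k,t_0>0$. Since $\phi(\pi)=1$ and $\phi(2\pi)=-2$, there is a
$t_0\in(\pi,2\pi)$ with $\phi(t_0)=0$. As in the last paragraph of the proof of Lemma
\ref{jet}, $V=w(t_0,\cdot)$ satisfies the assumptions of Theorem \ref{ray}. So the
claim is true.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We fix $\psi_0$ as in Lemma \ref{jet}, and $\bar u=U_s+a\bar w$ as in Proposition
\ref{base}.

\subsection{Inviscid instability in the boundary layer}

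For $k\ne0$ let $L_k(x)=-ik\Ray_{k,V(x,\cdot)}$. This is a bounded operator, depending
smoothly on $x$, on each of the spaces
$X_j=\{\omega:(1+Y)^j\omega\in H^j(\R_+)\}$.

\begin{lemma}\label{semigroup}
There are $x_*\in\D$, $k>0$ and an eigenvalue $\lambda$ of $L_k(x_*)$, with
$\sigma=\Re\lambda>0$, such that for all integers $n\ne0$ and $j\ge0$, and all $\eta>0$,
\[
\|e^{\tau L_{nk}(x)}\|_{X_j\to X_j}\le C_{n,j,\eta}\,e^{(\sigma+\eta)\tau}
\qquad\text{for }\tau\ge0,\quad x\in K:=[x_*-1,x_*+1].
\]
\end{lemma}

\begin{proof}
On $X_j$, $L_k(x)$ is the sum of the multiplication by $-ikV$ and of a compact
operator. By the Fredholm alternative, its spectrum in the right half plane consists
of eigenvalues. An eigenfunction satisfies $\omega=\partial_Y^2V\,\psi/(V-c)$, where
$\psi=(\partial_Y^2-k^2)^{-1}\omega$ and $\Im c\neq0$. So it belongs to every $X_j$,
and this part of the spectrum does not depend on $j$.

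Let $\sigma(x,k)$ be the largest real part of a point of the spectrum on $X_0$. It is
upper semicontinuous in $x$ and even in $k$. Since $-ikV$ is skew-adjoint,
\[
\sigma(x,k)\le|k|^{-1}\|\partial_Y^2V(x,\cdot)\|_{L^\infty},
\]
and this bound tends to $0$ as $|k|\to\infty$ or $|x|\to\infty$. By Lemma \ref{jet} and
Theorem \ref{ray}, $\sigma(0,k_0)>0$ for some $k_0>0$. Hence $\sigma(\cdot,\cdot)$ has a
positive maximum $\sigma$ on $\D\times\{k_0,2k_0,\dots\}$, reached at some $(x_*,k)$.

For each $x\in K$, the spectral radius of $e^{L_{nk}(x)}$ on $X_j$ is at most
$e^\sigma$. So $\|e^{pL_{nk}(x)}\|<e^{(\sigma+\eta)p}$ for some integer $p\ge1$. This
inequality persists near $x$, and we conclude by the semigroup property and the
compactness of $K$.
\end{proof}

Let $\psi_*(Y)$ be the stream function of an eigenfunction associated with $\lambda$.
It solves a second order linear differential equation and $\psi_*(0)=0$. So
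$\psi_*'(0)\ne0$, and we normalize it by $\psi_*'(0)=1$.

\subsection{The viscous linear problem in the boundary layer}

Fix an integer $J$ with $J\kappa>N+s+2$, and set
\[
t=1+\eps\tau,\qquad\tau_1=\frac{J\kappa}\sigma\log\frac1\nu,\qquad
A(\tau)=\nu^\kappa e^{\sigma(\tau-\tau_1)},\qquad\theta=\frac{k(x-x_*)}\delta .
\]
Thus $A(0)=\nu^{(J+1)\kappa}$, $A(\tau_1)=\nu^\kappa$ and $\tau_1\lesssim1$. All the
functions constructed below vanish for $\tau\le0$, so $\bar u$ only enters for
$0\le\tau\le\tau_1$. The field $u=\bar u+aw$ solves \eqref{NS} with the force
$\bar f+aF/\eps$ if $\cN_2(w)\equiv F$, where
\[
\cN_2(w)=\cL_2w+\delta\,w\cdot\nabla w,\qquad
\cL_2w=\partial_\tau w+\eps(\bar u\cdot\nabla w+w\cdot\nabla\bar u)-\ell^2\Delta w .
\]

For $h=\delta$ or $h=\ell$, let $\tB_h$ be the class of finite sums
$\sum_ne^{in\theta}f_n$, with a number of terms independent of $\nu$. Here
$f_0\in\cB_h$ and, for $n\ne0$, $f_n$ is a lower layer of width $h$ supported in
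$x\in K$. (Because of this support, $e^{in\theta}f_n$ is well defined when $\D=\T$.) Put
\[
\cR_2=\cB_1+\tB_\delta+\tB_\ell .
\]
The rules of Section \ref{sec:prelim} hold for these classes, with $\delta\partial_x$ in
place of $\partial_x$. In particular, \eqref{hardy} gives
\begin{equation}\label{bilinear}
\delta\,w\cdot\nabla w'\in\cR_2\qquad\text{if $w,w'\in\cR_2$ and $w$ is tangent}.
\end{equation}
Moreover $\cL_2$ preserves $\cR_2$ and, for $w\in\cR_2$,
\begin{equation}\label{principal}
\cL_2w-\bigl[\partial_\tau w+\bar w_1\,\delta\partial_xw
+w_2\,(\delta\partial_y\bar w_1)\,e_1-\ell^2\partial_y^2w\bigr]\in\eps\cR_2 .
\end{equation}
Indeed, the terms left out are
\[
\eps y\partial_xw,\quad\eps w_2e_1,\quad\delta\bar w_2\partial_yw,\quad
\delta w_1\partial_x\bar w,\quad-\delta w_2(\partial_x\bar w_1)e_2,\quad
-\ell^2\partial_x^2w .
\]
For the first we use that the oscillating terms are lower layers, on which $y$ gains a
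factor $\delta$. For the third we use \eqref{hardy}. The others are immediate, since
$\delta\le\eps$ and $\ell^2=\eps\delta^2$.

\begin{lemma}\label{inv2}
For every $F\in A\cR_2$ vanishing for $\tau\le0$, there is an admissible $w\in A\cR_2$,
vanishing for $\tau\le0$, such that $\cL_2w\equiv F+\nu^\gamma A\cR_2$.
\end{lemma}

\begin{proof}
Call the elements of $\nu^\gamma A\cR_2$ negligible. We treat the four kinds of terms in
$F$ separately, using \eqref{principal}. For the first three we only construct a tangent
field $v$, with values in $A(\cB_1+\tB_\delta)$. On this class the term
$\ell^2\partial_y^2$ is negligible.

\smallskip
(a) \emph{Interior terms.} If $F\in A\cB_1$, take $v=\int_0^\tau\mathbb PF$. The second
term in the bracket of \eqref{principal} is in $\delta A\cR_2$, and so is the third, by
\eqref{hardy}. Hence $\cL_2v\equiv F$ up to a negligible error.

\smallskip
(b) \emph{Non-oscillating layers.} If $F\in A\cB_\delta$ is a lower layer, take
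$b=\int_0^\tau F_1$ and $v=E_1b$. By \eqref{lift}, $v-(b,0)$ is negligible and $(0,F_2)$
is a gradient up to a negligible error. By \eqref{principal}, $\cL_2(b,0)-(F_1,0)$ is
negligible. Upper layers are treated by reflection.

\smallskip
(c) \emph{Oscillating layers.} Let $F=e^{in\theta}G(\tau,x,Y)$, where $n\ne0$ and
$Y=y/\delta$. Solve
\begin{equation}\label{vort}
\partial_\tau\omega=L_{nk}(x)\omega+\partial_YG_1-inkG_2,\qquad\omega|_{\tau=0}=0 .
\end{equation}
By Lemma \ref{semigroup} and Duhamel's formula,
$\|\omega\|_{L^2_xX_j}\lesssim e^{\eta\tau_1}A$ for every $\eta>0$. Since
$e^{\eta\tau_1}=\nu^{-\eta J\kappa/\sigma}$, this says that
$\|\omega\|_{L^2_xX_j}\lesssim A$. The derivatives of $\omega$ in $\tau$ and $x$ solve
equations of the same form, whose sources involve only lower order derivatives of
$\omega$. By induction, $\omega/A$ is a profile, supported in $x\in K$.

Put $\psi=(\partial_Y^2-n^2k^2)^{-1}\omega$ and $z=(\partial_Y\psi,-ink\psi)$. Then
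\[
\partial_\tau z+inkVz+z_2\,\partial_YV\,e_1-G=(inkq,\partial_Yq),
\]
where $q/A$ is a profile: the first component defines $q$, and the second is then
equivalent to \eqref{vort}. Take $v=\delta\nabla^\perp(\zeta(y)e^{in\theta}\psi)$, which is
tangent. Up to negligible errors,
\[
v=\zeta e^{in\theta}z,\qquad
\delta\nabla(\zeta e^{in\theta}q)=\zeta e^{in\theta}(inkq,\partial_Yq).
\]
By \eqref{baseexp} and Taylor's formula in $(t,y)$ at $(1,0)$, the functions
$\bar w_1-V$ and $\delta\partial_y\bar w_1-\partial_YV$, and all their derivatives in
$(\tau,x,Y)$, are $\lesssim\nu^\gamma+\eps\tau_1+\delta Y$ for $y\le1$. So they multiply
lower layers of width $\delta$ into $\nu^\gamma\cB_\delta$. Hence \eqref{principal} gives
$\cL_2v\equiv F$ up to a negligible error.

\smallskip
(d) \emph{The sub-layer.} Let $v$ be the sum of the fields just constructed. It remains
to cancel its slip and to treat the part of $F$ in $A\tB_\ell$. We do both with the wall
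corrector $E_\delta b$, taking $h=\ell$ and $H=\delta$. Lemma \ref{heat} acts pointwise in
$x$, so it applies to each harmonic and $b\in A\tB_\ell$. As $\ell/\delta=\sqrt\eps$, the
errors in \eqref{lift} and \eqref{wall} are negligible. Since $\bar w_1$ vanishes on the
wall,
\[
\bar w_1\,\delta\partial_xb
=\Bigl(\int_0^1\delta\partial_y\bar w_1(\tau,x,ry)\,dr\Bigr)\frac y\delta\;\delta\partial_xb
\in\sqrt\eps\,A\cR_2 .
\]
So $\cL_2(b,0)-(\partial_\tau-\ell^2\partial_y^2)(b,0)$ is negligible, and \eqref{wall}
concludes. The upper wall, where nothing oscillates, is treated by reflection.
\end{proof}

Since $\cL_2$ is real, we may take $w$ real when $F$ is.

\subsection{Nonlinear instability in the boundary layer}

Let $\chi(\tau)$ be smooth, equal to $0$ for $\tau\le0$ and to $1$ for $\tau\ge1$. We
start the wave with the force
\[
F^0=\Re\Bigl[\nu^\kappa e^{\lambda(\tau-\tau_1)}\chi'(\tau)\,\zeta(|x-x_*|)\,\zeta(y)\,
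e^{i\theta}\,(\psi_*',-ik\psi_*)(y/\delta)\Bigr].
\]
It belongs to $A\cR_2$ and, being supported in $0\le\tau\le1$, to $A(0)\cR_2$.

Let $w^1$ be the field given by Lemma \ref{inv2} for $F=F^0$. Since
$A\le\nu^\kappa$ and $\kappa<\gamma$, \eqref{bilinear} gives
$\cN_2(w^1)\equiv F^0+\nu^\kappa A\cR_2$. We now iterate as in \eqref{iter}. Suppose that
$w^j\in A\cR_2$ is admissible and that $\cN_2(w^j)\equiv F^0+F^j$ with
$F^j\in\nu^{j\kappa}A\cR_2$. Add to $w^j$ the field $w'\in\nu^{j\kappa}A\cR_2$ given by
Lemma \ref{inv2} for $-F^j$. The linear error gains a factor $\nu^\gamma$, and the new
quadratic terms gain a factor $A\le\nu^\kappa$, by \eqref{bilinear}. So the same holds
with $j+1$ in place of $j$. Define
\[
u^\nu=\bar u+aw^J,\qquad f^\nu=\bar f+\frac a\eps(F^0+F^J),\qquad T^\nu=1+\eps\tau_1 .
\]
Then $u^\nu$ solves \eqref{NS} with the no-slip conditions, $u^\nu=\bar u$ for $t\le1$,
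and $T^\nu\to1$. Since $F^0+F^J\in\nu^{J\kappa}\cR_2$ and $\eps,\ell\ge\nu$,
\[
\|f^\nu-\bar f\|_{C^1([0,T^\nu],H^s)}\lesssim\eps^{-2}\ell^{-s}\nu^{J\kappa}
\le\nu^{J\kappa-s-2}.
\]
By the choice of $J$, this proves \eqref{small}.

It remains to compute $u^\nu_1$ at $\tau=\tau_1$ on the line $x=x_*$, where $\theta=0$. We
have $w^J-w^1\in\nu^\kappa A\cR_2$, and $w^1$ is explicit on this line. In step (c) we may
drop the factor $\zeta(y)$ from $F^0$, at a negligible cost, and we find
\[
\psi=\nu^\kappa\chi(\tau)e^{\lambda(\tau-\tau_1)}\psi_*(Y).
\]
In step (d), $b$ is the cut-off solution of $\partial_\tau b=\partial_Z^2b$, where
$Z=y/\ell$, with the boundary value $-\nu^\kappa\chi(\tau)e^{\lambda(\tau-\tau_1)}$. Without
the factor $\chi$, this solution would be
$-\nu^\kappa e^{\lambda(\tau-\tau_1)-\sqrt\lambda Z}$. The two boundary values differ only for
$\tau\le1$, and by $O(A(0))$ in $L^1(d\tau)$. The kernel in \eqref{B} and its space
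derivative are bounded for $r\ge1$. So at $\tau=\tau_1$ the two solutions differ by
$O(A(0))$, as do their $Z$ derivatives. Therefore, for $y\le1$,
\[
w^J_1(\tau_1,x_*,y)=\nu^\kappa\,\Re\bigl[\psi_*'(Y)-e^{-\sqrt\lambda Z}\bigr]+o(\nu^\kappa).
\]
By \eqref{baseexp}, and since $\kappa<\gamma$,
\[
\bar w_1(T^\nu,x_*,y)=v^0_1(1,x_*,y)+B(1,x_*,Y)+o(\nu^\kappa).
\]
Both remainders stay $o(\nu^\kappa)$, uniformly, after applying $\ell\partial_y$. In the
original frame this is \eqref{scales}, with $x^\nu=x_*-T^\nu$ and
\[
W_0(y)=v_1^0(1,x_*,y+1),\qquad W_1=B(1,x_*,\cdot),\qquad W_2=\Re\psi_*' .
\]
Here $W_1\not\equiv0$ because $V(x_*,\cdot)$ is unstable, and $W_2(0)=1$.

Finally we differentiate \eqref{scales} at the wall, where $\partial_xu^\nu_2=0$. Since
$\ell/\delta=\sqrt\eps=o(\nu^\kappa)$, the sub-layer dominates:
\[
|\nabla\times u^\nu|=|\partial_yu^\nu_1|
=\frac{\nu^{\beta+\kappa}}{\ell}\bigl(\Re\sqrt\lambda+o(1)\bigr).
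\]
As $\Re\sqrt\lambda>0$ and $\ell=\nu^{3/4-\beta/2}$, this gives \eqref{large}, for the
vorticity and for the gradient. Theorem \ref{main} is proved. \qed

\end{document}
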